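\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Tm}{T_{\max}}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\vskip 2mm\noindent\textbf{Step #1.}\hskip 2mm}
\newcommand{\note}[1]{\vskip 2mm\noindent\textit{#1.}\hskip 2mm}

\begin{document}

\title[Continuation beyond blow-up]{Continuation beyond blow-up for supercritical heat equations and limits of classical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider radially nonincreasing solutions of $u_t=\Delta u+u^p$ in a ball of $\R^N$, with zero boundary values and $p>(N+2)/(N-2)$. A solution that blows up may have a continuation which is a limit of classical solutions, a so-called limit $L^1$ solution. We determine which continuations arise in this way and for which $p$ they are unique. The limit solutions are exactly the solutions that are classical except at isolated times, at which they become infinite at the centre. They are unique for all data if and only if $p\ge p_{JL}$, the Joseph--Lundgren exponent. For $p<p_{JL}$ there is a smooth datum with a continuum of continuations, each of them a limit of global classical solutions.
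\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $B=B_R$ be a ball centred at the origin of $\R^N$, $N\ge3$, and consider the problem
\begin{equation}\label{P}
u_t=\Delta u+u^p\quad\text{in }B\times(0,T),\qquad u=0\quad\text{on }\partial B,\qquad u(0)=u_0 .
\end{equation}
Throughout the paper
\[
p>p_S:=\frac{N+2}{N-2},\qquad u_0\in X,
\]
where $X$ is the cone of continuous, radially nonincreasing functions on $\bar B$ that vanish on $\partial B$. Problem \eqref{P} has a unique classical solution on a maximal interval $[0,\Tm(u_0))$, and this solution takes its values in $X$.

\note{Notation} Radial functions are written as functions of $r=|x|$, and $u(t)$ stands for $u(\cdot,t)$. Put
\[
m:=\frac2{p-1},\qquad L^{p-1}:=m(N-2-m),\qquad U_*(r):=Lr^{-m}.
\]
Thus $U_*$ is the singular steady state, and $p>p_S$ means that $2m+2<N$. The Joseph--Lundgren exponent is
\[
p_{JL}:=\infty\quad\text{if }N\le10,\qquad p_{JL}:=1+\frac4{N-4-2\sqrt{N-1}}\quad\text{if }N\ge11 .
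\]
For $p>p_S$,
\begin{equation}\label{JL}
p\ge p_{JL}\iff pL^{p-1}\le (N-2)^2/4 .
\end{equation}

We compare two notions of solution that make sense beyond $\Tm(u_0)$. In both of them $0<T\le\infty$.

\begin{definition}
A function $w$ is a \emph{limit solution} of \eqref{P} on $[0,T)$ if there exist $u_{0,n}\in X$ such that $u_{0,n}\to u_0$ uniformly, $\liminf\Tm(u_{0,n})\ge T$, and the corresponding classical solutions satisfy
\[
u_n(r,t)\to w(r,t)\qquad\forall r\in(0,R],\ t\in[0,T).
\]
We put $w(0,t):=\lim_{r\to0}w(r,t)\le\infty$.
\end{definition}

By Lemma \ref{l:Kaplan} below, the convergence then holds in $C([0,t_1];L^p(B))$ for every $t_1<T$. In particular $w$ is a weak solution. This is the notion of limit $L^1$ solution used in \cite{FMP,MM09}, with approximating data in $X$.

\begin{definition}
A continuous, radially nonincreasing function $w:\bar B\times[0,T)\to[0,\infty]$ is a \emph{peaking solution} of \eqref{P} on $[0,T)$ if $w(0)=u_0$, $w=0$ on $\partial B$ and:

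(i) $\{w=\infty\}=\{0\}\times\Sigma$, where $\Sigma\cap[0,t_1]$ is finite (possibly empty) for every $t_1<T$;

(ii) $w$ solves the equation classically in $(B\times(0,T))\setminus(\{0\}\times\Sigma)$.

The points of $\Sigma$ are the \emph{singular times} of $w$.
\end{definition}

The study of continuation beyond blow-up goes back to Baras and Cohen \cite{BC}. If $u^p$ is replaced by $\min(u^p,k)$, the solutions increase with $k$ to the \emph{minimal} (or proper) solution. For subcritical $p$ this solution is identically infinite after $\Tm$; see also \cite{QS}. For $p>p_S$, Ni, Sacks and Tavantzis \cite{NST} obtained unbounded global weak solutions as increasing limits of global classical ones. Galaktionov and V\'azquez \cite{GV} showed that such solutions can blow up in finite time, and they constructed self-similar peaking solutions in $\R^N$.

Fila, Matano and Pol\'a\v cik \cite{FMP} proved, in a radial setting and for $p<p_{JL}$, that the minimal continuation becomes regular immediately and blows up only finitely many times. Matano and Merle \cite{MM09,MM11} developed the theory for all $p>p_S$. In particular they proved immediate regularization of arbitrary limit $L^1$ continuations after type I blow-up.

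Fila and Mizoguchi \cite{FM} discovered that a backward self-similar solution in $\R^N$ may have several weak continuations. Fila and Yanagida \cite{FY11,FY14} then examined whether such continuations can be approximated by the rescalings of a classical entire solution. This is possible for the minimal continuation, while in \cite{FY14} they found another continuation for which it is not. For recent non-uniqueness results with singular initial data see \cite{GHLL,HM}.

These results leave room for the possibility that approximation by classical solutions selects the minimal continuation. To our knowledge the following questions have remained open. \emph{Which continuations are limit solutions? Is a limit solution determined by its initial value?} We answer both in the class $X$.

\begin{theorem}\label{th:1}
Let $p>p_S$. A function is a limit solution of \eqref{P} on $[0,T)$ if and only if it is a peaking solution of \eqref{P} on $[0,T)$.
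\end{theorem}

The main assertion here is that \emph{every} peaking solution, minimal or not, is a limit of classical solutions. The converse overlaps with the results of \cite{FMP,MM09,MM11}. We give a proof of it that covers all $p>p_S$ and both types of blow-up.

\begin{theorem}\label{th:2}
Let $p_S<p<p_{JL}$. There exists $u_0\in X\cap C_c^\infty(B)$ with $\Tm(u_0)<\infty$ such that \eqref{P} has a continuum of distinct limit solutions on $[0,\infty)$. Each of them has $\Tm(u_0)$ as its only singular time, tends to zero uniformly as $t\to\infty$, and is a limit of \emph{global} classical solutions whose data converge uniformly to $u_0$.
\end{theorem}

When $3\le N\le10$ this covers every supercritical exponent. It follows that the map sending a datum to its global classical solution has no continuous extension to the closure of its domain, even with values in $L^1_{\rm loc}$. The range of exponents is sharp:

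\begin{theorem}\label{th:3}
Let $p\ge p_{JL}$. For every $u_0\in X$ and every $T$, problem \eqref{P} has at most one limit solution on $[0,T)$. If it exists, it is the minimal solution.
\end{theorem}

The proofs rest on the theory of the zero number \cite{An,CP}. To approximate a peaking solution we truncate it, and we modify the nonlinearity at large values so that the truncation is an exact solution. A degree argument, similar to the one used by Brunovsk\'y and Fiedler \cite{BF} for connecting orbits, produces a second solution of the modified equation that loses no intersections with the first. Comparison with a time translate, a device familiar from \cite{GV,MM11}, shows that this solution never reaches the modified range. We also use the weighted energy of Giga and Kohn \cite{GK87,GK89} and, as in \cite{FM}, self-similar solutions close to $U_*$.

Section 2 collects the auxiliary results. Theorem \ref{th:1} follows from Theorems \ref{t:approx} and \ref{t:reg}, proved in Sections 3 and 4. Theorems \ref{th:2} and \ref{th:3} are proved in Sections 5 and 6. Two constructions needed in Section 5 are postponed to the Appendix.

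\section{Some results on zero numbers and classical solutions}

\subsection{Sign changes of solutions of linear equations}

We denote by $z(g)$ the number of sign changes of a continuous function $g$ on the interval of radii under consideration, with $z(0)=0$. It is lower semicontinuous with respect to pointwise convergence. Consider radial classical solutions of
\begin{equation}\label{lin}
d_t=\Delta d+Vd,\qquad V\ \text{bounded}.
\end{equation}

\begin{lemma}[\cite{An,CP}]\label{l:Sturm}
Let $D$ be a ball or an annulus and let $d\in C(\bar D\times[t_0,t_1])$ solve \eqref{lin}. Assume that, on each component of $\partial D$, $d$ vanishes either for all $t$ or for no $t$.

(i) $z(d(t))$ is nonincreasing on $[t_0,t_1]$ and finite for $t>t_0$.

(ii) If $d(t_0)\not\equiv0$ and $t^*\in(t_0,t_1)$, then $d(t^*)$ vanishes for finitely many radii only. If one of these zeros is multiple, i.e.\ $d=d_r=0$ there, then $z(d(t))>z(d(t'))$ for $t<t^*<t'$.
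\end{lemma}

\note{Remark} A zero at the origin is multiple. If $d(t_0)\not\equiv0$ then, outside a discrete set of times, all zeros are simple. At such a time $z$ is unchanged by small $C^1$ perturbations that respect the boundary condition. We shall also apply the lemma to functions that tend to $\pm\infty$ at the origin, either for all $t$ or only at $t=t_0$. This is justified by removing a small ball, in the second case only for a short time.

\vskip 2mm
For $g\in C[0,R]$ put $M_i(g):=\int_0^Rg(r)r^i\,dr$.

\begin{lemma}\label{l:mom}
If $g\not\equiv0$ and $M_0(g)=\dots=M_{j-1}(g)=0$, then $z(g)\ge j$. If in addition $z(g)=j$, then the first sign taken by $g$ is that of $(-1)^jM_j(g)$.
\end{lemma}

\begin{proof}
If $z(g)=k<\infty$, there is a polynomial $q=\prod_{i=1}^k(r-r_i)$ such that $gq$ does not change sign. Hence $\int gq\,dr\ne0$ and $k\ge j$. If $k=j$, this integral equals $M_j(g)$.
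\end{proof}

The next lemma gives backward uniqueness without boundary conditions. It allows us to cross singular times while staying away from the origin.

\begin{lemma}\label{l:BU}
Let $0<a<b$ and let $d\in C([a,b]\times[t_0,t_1])$ solve \eqref{lin} for $a<r<b$. If $z(d(t))$ is bounded on $(t_0,t_1)$ and $d(t_1)\equiv0$, then $d\equiv0$.
\end{lemma}

\begin{proof}
Extend $d$ by zero for $t>t_1$; it remains a solution. Suppose that $d(t')\not\equiv0$ for some $t'>t_0$, and put $h(r):=\log((r-a)(b-r))$. For each $k\in\mathbb N$ choose $\lambda_k\ge k^2$ so large that $e^{kh(r)+\lambda_kt}|d|$ attains its maximum at a point $(r_k,t_k)$ with $t_k\ge(t_0+t')/2$. Put
\[
\mu_k^2:=\lambda_k+k^2h'(r_k)^2,\qquad v_k(y,s):=\frac{d(r_k+y/\mu_k,\,t_k+s/\mu_k^2)}{d(r_k,t_k)} .
\]
Let $\delta_k$ be the distance from $r_k$ to $\{a,b\}$. Then $\delta_k^{-1}\le C(1+|h'(r_k)|)\le C\mu_k/k$. Hence the domains of the $v_k$ exhaust $\R^2$, and $k|h''|/\mu_k^2=O(1/k)$ for bounded $y$. By Taylor's formula, locally uniformly,
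\[
|v_k|\le e^{\alpha_ky-\beta_ks+o(1)},\qquad \alpha_k:=-kh'(r_k)/\mu_k,\quad \beta_k:=\lambda_k/\mu_k^2 .
\]
Note that $\alpha_k^2+\beta_k=1$. By interior estimates, a subsequence converges locally uniformly to a solution of $v_s=v_{yy}$ in $\R^2$ such that $v(0,0)=1$ and $|v|\le e^{\alpha y-\beta s}$, where $\alpha^2+\beta=1$.

The bounded function $g:=e^{-\alpha y+\beta s}v$ satisfies $g_s=g_{yy}+2\alpha g_y+g$. Its Fourier transform is therefore supported at the two points $\pm(1,2\alpha)$, and $g=A\cos(y+2\alpha s+\theta)$ with $A\ne0$. Thus $z(d(t_k))\to\infty$ along the subsequence, a contradiction.
\end{proof}

\subsection{Estimates of classical solutions and steady states}

In the next two lemmas $u$ is a classical solution of \eqref{P} on $[0,t_2]$.

\begin{lemma}\label{l:Kaplan}
There is a constant $C=C(N,p)$ such that
\begin{equation}\label{Kap}
u(r,t)\le C\big(r^{-m}+(t_2-t)^{-m/2}\big),\qquad 0\le t<t_2 .
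\end{equation}
If $0<t_0<t_1<t_2$, there is a constant $A$ independent of $u$ such that
\begin{equation}\label{Kap2}
u+r|u_r|+r^2|u_{rr}|\le Ar^{-m}\qquad\text{in }(0,R]\times[t_0,t_1].
\end{equation}
\end{lemma}

\begin{proof}
This is Kaplan's argument (see \cite{QS}). Let $y(t)$ be the average of $u(t)$ over $B_r$, weighted by the first Dirichlet eigenfunction of $B_r$. Then $y'\ge y^p-Cr^{-2}y$ and $u(r,t)\le y(t)$. As $y$ is finite up to $t_2$, \eqref{Kap} follows. Scaled parabolic estimates give \eqref{Kap2}.
\end{proof}

For $0<t<\sigma\le t_2$ put $\Gamma:=(\sigma-t)^{-N/2}e^{-|x|^2/4(\sigma-t)}$ and
\begin{align*}
I_\sigma(t)&:=(\sigma-t)^m\int_Bu^2\,\Gamma\,dx,\\
E_\sigma(t)&:=(\sigma-t)^{m+1}\int_B\Big(\frac{|\nabla u|^2}2-\frac{u^{p+1}}{p+1}\Big)\Gamma\,dx+\frac m4I_\sigma(t).
\end{align*}

\begin{lemma}[\cite{GK87,GK89}]\label{l:GK}
$E_\sigma$ is nonincreasing and $I_\sigma^{(p+1)/2}\le C(N,p)E_\sigma$.
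\end{lemma}

Let $U_\alpha$ be the radial solution of $\Delta U+U^p=0$ in $\R^N$ with $U_\alpha(0)=\alpha>0$. Put $Z_\alpha(r):=r^mU_\alpha(r)$, so that $Z_\alpha(r)=Z_1(\alpha^{1/m}r)$.

\begin{lemma}[\cite{JL,Wa}; see also \cite{QS}]\label{l:steady}
$U_1$ is positive and decreasing, and $(Z_1,rZ_1')\to(L,0)$ as $r\to\infty$. If $p<p_{JL}$, then $Z_1-L$ changes sign infinitely often. If $p\ge p_{JL}$, then $Z_1'>0$.
\end{lemma}

\section{Approximation of peaking solutions}

\begin{theorem}\label{t:approx}
Let $w$ be a peaking solution of \eqref{P} on $[0,T)$ and let $t_1\in(0,T)\setminus\Sigma$. For every $j\ge2$ there is a classical solution $u_j$ on $[0,t_1]$ with the following properties.

(a) $u_j(\cdot,0)\in X$ and $|u_j(\cdot,0)-u_0|\le u_0/j$.

(b) $u_j(0,t)\le w(0,t)$ for $0\le t\le t_1$.

(c) $M_i(u_j(t_1)-w(t_1))=0$ for $0\le i<j$.

\noindent Moreover $u_j\to w$ locally uniformly in $Q:=(\bar B\times[0,t_1])\setminus(\{0\}\times\Sigma)$.
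\end{theorem}

Letting $t_1\uparrow T$ and taking a diagonal sequence, we see that every peaking solution is a limit solution.

\begin{proof}
We write $\Sigma$ for the finite set $\Sigma\cap[0,t_1]$. If it is empty we take $u_j=w$, so assume that it is not. Then $u_0\not\equiv0$ and $w>0$ in $B$ for $t>0$. In Steps I--IV, $j$ is fixed and $n$ is large.

\step{I} \emph{The modified equation.} Choose smooth nondecreasing functions $\Theta,\beta$ such that
\begin{gather*}
\Theta(s)=s\ \text{ for }s\le n,\qquad \Theta'(s)>0\ \text{ for }s<n+2,\qquad \Theta'(s)=0\ \text{ for }s\ge n+2,\\
\beta(s)=0\ \text{ for }s\le n,\qquad \beta(s)=1\ \text{ for }s\ge n+1 .
\end{gather*}
On $\bar B\times[0,t_1]$ define
\[
w_n:=\Theta(w)+(R^2-r^2)\beta(w),\qquad G:=\partial_tw_n-\Delta w_n-w_n^p .
\]
The function $w_n$ is bounded and radially nonincreasing. It equals $w$ where $w\le n$ and exceeds $n$ elsewhere. The set $\mathcal K:=\{w\ge n\}$ is a compact subset of $B\times(0,t_1)$, and $w_n$ is smooth near $\mathcal K$. Thus $G$ is smooth, and it vanishes where $w_n\le n$.

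The function $w_r/r\le0$ solves a radial equation of the form \eqref{lin} in dimension $N+2$. By the strong maximum principle it is negative in $B$, including the origin, at every point with $t>0$ where $w$ is finite. Therefore $\partial_rw_n\le-cr$ on the compact set $\{n\le w\le n+1\}$, with $c>0$. On $\{w\ge n+1\}$ we have $\partial_rw_n\le-2r$. Since $|G_r|\le Cr$, it follows that $|G_r|\le C|\partial_rw_n|$ everywhere. Hence
\begin{equation}\label{Lip}
|G(r,t)-G(r',t)|\le C|w_n(r,t)-w_n(r',t)|,
\end{equation}
with $C$ depending on $n$. We may thus define $g(t,s)$ by
\[
g(t,w_n(r,t)):=G(r,t),
\]
with $g(t,s):=G(0,t)$ for $s>w_n(0,t)$ and $g(t,s):=0$ for $s<0$. Then $g=0$ for $s\le n$. By \eqref{Lip}, $g$ is Lipschitz in $s$. It is also Lipschitz in $t$, because $G$ and $w_n$ are so for $t$ bounded away from zero, and $g=0$ for small $t$. Put
\[
F_n(t,s):=\min(s_+,\sup w_n)^p+g(t,s).
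\]
This function is bounded and Lipschitz, $F_n(t,s)=s^p$ for $0\le s\le n$, and $w_n$ solves
\begin{equation}\label{Pn}
v_t=\Delta v+F_n(t,v)\quad\text{in }B\times(0,t_1],\qquad v=0\quad\text{on }\partial B .
\end{equation}
Problem \eqref{Pn} is well posed on all of $[0,t_1]$. Since $F_n$ does not depend on $x$ and $F_n(t,0)=0$, it leaves $X$ invariant.

\step{II} \emph{A solution that loses no intersections.} On the space of polynomials of degree at most $j$ consider the norm
\[
\|P\|:=\max\{|(sP(s))'|:\ 0\le s\le u_0(0)\},
\]
and let $S$ be the sphere $\|P\|=1/j$. If $P\in S$, then $s+sP(s)$ is increasing and $|P|\le1/j$ on $[0,u_0(0)]$. Hence $u_0+u_0P(u_0)\in X$. Let $v_P$ be the solution of \eqref{Pn} with this initial value, and put $d_P:=v_P-w_n$.

The function $d_P$ solves an equation of the form \eqref{lin}. Its initial value $u_0P(u_0)$ is nontrivial and has at most $j$ sign changes, since $u_0$ is monotone. By Lemmas \ref{l:Sturm} and \ref{l:BU},
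\[
z(d_P(t))\le j,\qquad d_P(t)\not\equiv0\qquad\forall t\in[0,t_1].
\]
Therefore, by Lemma \ref{l:mom}, the maps
\[
\mathcal M_t(P):=\big(M_0(d_P(t)),\dots,M_j(d_P(t))\big),\qquad 0\le t\le t_1,
\]
form a homotopy of maps from $S$ into $\R^{j+1}\setminus\{0\}$. The map $\mathcal M_0$ is linear, and so it is the restriction of an isomorphism. Consequently $\mathcal M_{t_1}/|\mathcal M_{t_1}|$ has degree $\pm1$ and maps $S$ onto the unit sphere.

Choose $P_n\in S$ such that $\mathcal M_{t_1}(P_n)$ is a positive multiple of $(0,\dots,0,(-1)^{j+1})$. Write $v_n:=v_{P_n}$ and $d_n:=d_{P_n}$. By Lemma \ref{l:mom}, $z(d_n(t_1))=j$ and the first sign of $d_n(t_1)$ is negative. Hence $z(d_n(t))=j$ for all $t$, and Lemma \ref{l:Sturm} shows that $d_n(0,t)\ne0$ for $0<t<t_1$. For $t$ near $t_1$, $d_n(t)$ takes $j+1$ alternating signs beginning with a negative one, and it has no further sign change. Thus $d_n(0,t)<0$ on $(0,t_1)$, and
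\begin{equation}\label{centre}
v_n(r,t)\le v_n(0,t)\le w_n(0,t)\qquad\text{in }\bar B\times[0,t_1].
\end{equation}

\step{III} \emph{The limit as $n\to\infty$.} Since $F_n\ge0$ for $s\le n$, the function $\min(v_n,n)$ is a supersolution of the heat equation. If $(\lambda_1,\phi_1)$ is the first Dirichlet eigenpair of $B$, then
\[
t\mapsto e^{\lambda_1t}\int_B\min(v_n(t),n)\,\phi_1\,dx
\]
is nondecreasing. By \eqref{centre}, its value at $t_1$ is bounded independently of $n$. By radial monotonicity, $\min(v_n,n)\le Cr^{-N}$ with $C$ independent of $n$.

This and \eqref{centre} show that, on every compact subset of $Q$ and for large $n$, the functions $v_n$ are uniformly bounded and solve the original equation. Along a subsequence, $P_n\to P\in S$ and $d_n\to d$ locally uniformly in $Q$. At every non-singular time $t>0$ the convergence holds in $C^1(\bar B)$.

The function $d$ solves \eqref{lin} with $V$ locally bounded in $Q$. Moreover $z(d(t))\le j$ and $d(\cdot,0)=u_0P(u_0)\not\equiv0$. Lemma \ref{l:BU}, applied in an annulus where $d(\cdot,0)\not\equiv0$, gives $d(t_1)\not\equiv0$. Since $M_i(d(t_1))=0$ for $i<j$,
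\begin{equation}\label{zfinal}
z(d(t_1))\ge j .
\end{equation}
By Lemma \ref{l:Sturm} we can fix $t_0\in(0,\min\Sigma)$ such that all zeros of $d(t_0)$ in $[0,R]$ are simple. Then $d(0,t_0)<0$.

\step{IV} \emph{For large $n$, $v_n$ solves the original equation.} For $0<\delta<t_0$ put
\[
D_n(r,t):=v_n(r,t)-w_n(r,t-\delta),\qquad t_0\le t\le t_1 .
\]
If $\delta$ is small and $n$ is large, then $D_n(t_i)$ is $C^1$ close to $d(t_i)$ for $i=0,1$. By the choice of $t_0$ and \eqref{zfinal}, we can fix $\delta$, \emph{independent of $n$}, such that $\Sigma\cap(\Sigma+\delta)=\emptyset$ and, for all large $n$ in the subsequence,
\begin{equation}\label{shift}
D_n(0,t_0)<0,\qquad z(D_n(t_0))\le j\le z(D_n(t_1)).
\end{equation}
The functions $w(0,t)$ and $w(0,t-\delta)$ are never infinite simultaneously. Hence
\[
K:=\max_{t_0\le t\le t_1}\min\{w(0,t),w(0,t-\delta)\}<\infty .
\]
Let $n\ge K+1$. By \eqref{centre}, at each point one of the numbers $v_n(r,t)$ and $w_n(r,t-\delta)$ is at most $K$. Where $|D_n|\le1$, both are at most $n$, and so
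\[
(\partial_t-\Delta)D_n=v_n(r,t)^p-w_n(r,t-\delta)^p .
\]
Where $|D_n|>1$, we have $|(\partial_t-\Delta)D_n|\le2\|F_n\|_\infty|D_n|$. Thus $D_n$ solves \eqref{lin} with a bounded $V$, which depends on $n$.

By \eqref{shift} and Lemma \ref{l:Sturm}, $z(D_n(t))$ is constant and $D_n(0,t)<0$ on $[t_0,t_1)$. Together with \eqref{centre} this yields
\[
v_n(r,t)\le\min\{w_n(0,t),w_n(0,t-\delta)\}\le K,\qquad t_0\le t\le t_1 .
\]
On $[0,t_0]$ we have $v_n\le w(0,t)$. Hence $v_n\le n$ everywhere when $n$ is large, and then $v_n$ solves the original equation. For one such $n$ put $u_j:=v_n$. Properties (a)--(c) hold by construction and by \eqref{centre}.

\step{V} \emph{The limit as $j\to\infty$.} By (b) and \eqref{Kap}, $\{u_j\}$ is locally bounded in $Q$, and hence precompact for locally uniform convergence. Let $\tilde w$ be a limit point and put $e:=\tilde w-w$. By (c), all moments of $e(t_1)$ vanish. Thus $e(t_1)\equiv0$.

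Let $t'<t''$ be consecutive points of $\{0\}\cup\Sigma\cup\{t_1\}$, and suppose that $e(t'')=0$ on $(0,R]$. On $(t',t'')$ both $w$ and $\tilde w$ are classical solutions, so $z(e(t))$ is finite and nonincreasing. By Lemma \ref{l:BU} and continuity, $e=0$ on $(0,R]\times[t',t'']$. By induction $\tilde w=w$.
\end{proof}

\section{The singular times of limit solutions}

We begin with a regularity criterion of the kind used in \cite{GK89,MM09}.

\begin{lemma}\label{l:eps}
Let $0<t_0<t_1<t_2$. There exist $\ve,\rho_0,C>0$ with the following property. If $u$ is a classical solution of \eqref{P} on $[0,t_2]$, $t^*\in[t_0,t_1]$, $\rho\le\rho_0$ and $\rho^mu(\rho,t^*)\le\ve$, then
\[
u(0,t)\le C\rho^{-m}\qquad\text{for }|t-t^*|\le\rho^2/2 .
\]
\end{lemma}

\begin{proof}
Put $\tilde u(y,s):=\rho^mu(\rho y,t^*+\rho^2s)$ and
\[
\omega:=\int_{B_{R/\rho}}(|\nabla\tilde u|^2+\tilde u^2)(y,-2)\,e^{-|y|^2/16}\,dy .
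\]
We claim that $\omega\to0$ as $\ve,\rho_0\to0$, uniformly in $u$ and $t^*$. Indeed, by \eqref{Kap2} on a slightly larger time interval, any corresponding sequence of functions $\tilde u$ has a subsequence converging to a nonnegative solution in $(\R^N\setminus\{0\})\times\R$. The limit vanishes at $|y|=1$, $s=0$. By the strong maximum principle it vanishes for $s\le0$. As $2m+2<N$, the claim follows from \eqref{Kap2} and dominated convergence.

Let $r\le\rho$, $|t-t^*|\le\rho^2$ and $\sigma:=t+r^2$. By radial monotonicity and Lemma \ref{l:GK},
\[
(r^mu(r,t))^{p+1}\le CI_\sigma(t)^{(p+1)/2}\le CE_\sigma(t^*-2\rho^2)\le C\omega .
\]
A direct computation shows that $\bar u:=\kappa(|y|^2+s+1)^{-m/2}$ is a supersolution if $\kappa^{p-1}=m(N-m-5/2)$, which is a positive number. For small $\omega$ we have $\tilde u\le3^{-m/2}\kappa|y|^{-m}\le\bar u$ on the parabolic boundary of $B_1\times(-1,1)$. Hence $\tilde u\le\bar u$ in this cylinder.
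\end{proof}

\begin{theorem}\label{t:reg}
Every limit solution $w$ of \eqref{P} is a peaking solution. If $t$ is a singular time, then
\begin{equation}\label{lower}
\liminf_{r\to0}r^mw(r,t)>0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $u_n$ be the approximating solutions and fix $t_1<t_2<T$. On $[0,\Tm(u_0))$, $w$ is the classical solution, so we may assume that $u_0$ is not stationary. Choose $t_0<\min(t_1,\Tm(u_0))$ such that $w_t(t_0)$ and $w(t_0)-U_*$ have only simple zeros. Both $u_n(t_0)$ and $\partial_tu_n(t_0)$ converge in $C^1$. By Lemma \ref{l:Sturm} there is $J$ such that, for large $n$,
\begin{equation}\label{J}
z(\partial_tu_n(t))\le J,\qquad z(u_n(t)-U_*)\le J,\qquad t_0\le t\le t_1 .
\end{equation}

By Lemma \ref{l:Kaplan}, $w$ is a classical solution for $r>0$ and satisfies \eqref{Kap2}. Put $\Sigma:=\{t\in[t_0,t_1]:w(0,t)=\infty\}$. If $\rho^mw(\rho,t)<\ve$ for some $\rho\le\rho_0$, then by Lemma \ref{l:eps} the $u_n$ are uniformly bounded near time $t$. Hence $w$ is classical near every $t\notin\Sigma$, and
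\begin{equation}\label{lower2}
r^mw(r,t)\ge\ve\qquad\forall t\in\Sigma,\ r\le\rho_0 .
\end{equation}
By radial monotonicity, $w$ tends to $\infty$ at the points of $\{0\}\times\Sigma$. It remains to prove that $\Sigma$ is finite.

\step{I} \emph{$\Sigma$ contains no interval.} Suppose that $\Sigma$ contains an open interval $I$. By \eqref{J}, $z(w(t)-U_*)$ attains its maximum over $I$ at some $t^*$. Take radii at which $w(t^*)-U_*$ has the maximal number of alternating nonzero signs, and let $r_0$ be the smallest of them. These signs persist for $t$ in an open interval $I'\subset I$. By maximality and the strong maximum principle, $w-U_*$ has a fixed strict sign in $(0,r_0]\times I'$. There $D:=|w-U_*|$ satisfies
\[
D_t-\Delta D=\frac{L^{p-1}}{r^2}\,\frac{s^p-1}{s-1}\,D,\qquad s:=\frac w{U_*} .
\]
The quotient $(s^p-1)/(s-1)$ is increasing and equals $1$ at $s=0$. By \eqref{lower2}, $s\ge\ve/L$ for $r\le\rho_0$. Since $L^{p-1}=m(N-2-m)$, there is $\gamma\in(m,(N-2)/2)$ such that the potential is at least $\gamma(N-2-\gamma)r^{-2}$ for these $r$. Thus $e:=r^\gamma D$ is a positive supersolution of the radial heat equation in dimension $N':=N-2\gamma>2$.

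Take $t_a<t_b<t_c$ in $I'$ and $r_1\le\min(r_0,\rho_0)$ with $r_1^2\le2N'(t_b-t_a)$. The functions $q:=r^2+2N'(t-t_b)$ and $r^{2-N'}$ solve that heat equation, and $q(t_a)\le0$ on $(0,r_1]$. Choose $\kappa>0$ such that $\kappa q\le e$ on $\{r_1\}\times[t_a,t_c]$. By the maximum principle,
\[
e+\eta r^{2-N'}\ge\kappa q\quad\text{in }(0,r_1]\times[t_a,t_c],\qquad\forall\eta>0 .
\]
Hence $D(r,t_c)\ge cr^{-\gamma}$ for $r\le r_1$, with $c>0$. This contradicts $D\le Cr^{-m}$.

\step{II} \emph{$\Sigma$ is finite.} Here we count the zeros of the time derivative, as in \cite{FMP}. If $t\in\Sigma$, then $u_n(0,t)\to\infty$. If $t\notin\Sigma$, then $u_n(0,t)$ is bounded. Suppose that $\Sigma$ has $J+2$ points. By Step I there is a non-singular time between any two of them. Hence, for large $n$, $u_n(0,\cdot)$ has at least $J+1$ local minima in $(t_0,t_1)$. At each of them $z(\partial_tu_n)$ drops, which contradicts \eqref{J}.
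\end{proof}

This completes the proof of Theorem \ref{th:1}.

\section{Exponents below the Joseph--Lundgren exponent}

In this section $p_S<p<p_{JL}$. Let $\sigma=\pm1$. The function $(\sigma t)^{-m/2}\psi(r/\sqrt{\sigma t})$ solves $u_t=\Delta u+u^p$ for $\sigma t>0$ if
\begin{equation}\label{ODE}
\begin{gathered}
\psi''+\Big(\frac{N-1}r+\frac{\sigma r}2\Big)\psi'+\frac{\sigma m}2\psi+\psi^p=0,\\
\psi(0)=a,\qquad\psi'(0)=0 .
\end{gathered}
\end{equation}
The following two statements are proved in the Appendix. Profiles as in the first are known; see \cite{Tr,BQ,FM,NS} for $\sigma=-1$ and \cite{SW,FM} for $\sigma=1$. The second is a localization of a backward profile; compare \cite{CRS}.

\begin{lemma}\label{l:prof}
Let $\sigma=\pm1$ and $\ell>L$. There are arbitrarily large $a$ such that the solution of \eqref{ODE} is positive on $[0,\infty)$, $\psi''(0)<0$, $\psi'<0$ on $(0,\infty)$, and $\lim_{r\to\infty}r^m\psi(r)$ exists and lies in $(L,\ell)$.
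\end{lemma}

\begin{proposition}\label{p:loc}
Let $\ell>L$. There exists $u_0\in X\cap C_c^\infty(B)$ with $T_0:=\Tm(u_0)<\infty$ such that the solution $u$ extends continuously to $(0,R]\times[0,T_0]$, and $g:=u(T_0)$ satisfies
\[
\sup r^mg(r)<\ell,\qquad \lim_{r\to0}r^mg(r)=c>L .
\]
\end{proposition}

\note{Notation} We fix a smooth nonincreasing function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1/2]$ and supported in $[0,1)$.

\begin{proof}[\textbf{Proof of Theorem \ref{th:2}}]
By Lemma \ref{l:prof} with $\sigma=1$, there is a forward self-similar solution $\Psi_1$ such that
\[
\Psi_1(0,t)=a_1t^{-m/2},\qquad\Psi_1(r,0)=\ell_1r^{-m},\qquad\ell_1>L .
\]
Take $u_0,u,g,c$ from Proposition \ref{p:loc} with $\ell=\ell_1$. Then take a second forward solution $\Psi_2$, with $a_2>a_1$ and $\ell_2<c$. We shift time so that $T_0$ becomes $0$.

\step{I} \emph{The minimal continuation.} Since $\sup r^mg<\ell_1$, for every $k$ we have $\min(g,k)\le\Psi_1(\cdot,\eta)$ for all small $\eta>0$. Hence the solutions with data $\min(g,k)$ are global. They increase to a function $\underline w$ with $\underline w(t)\le a_1t^{-m/2}$.

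Fix $r_0<R$ such that $g>\ell_2r^{-m}$ on $(0,r_0]$. Let $h$ solve the heat equation in $B$ with zero boundary values and initial value $\min(g,g(r_0))$. Fix $\tau>0$ such that
\begin{equation}\label{side}
h(r_0,t)>\Psi_2(r_0,t),\qquad0\le t\le\tau .
\end{equation}

\step{II} \emph{Larger solutions with almost the same data.} For large $k$ and $0<s\le s_k:=k^{-1/(2m)}$, let $v_{k,s}$ be the classical solution with initial value
\[
g_{k,s}:=\max\{\min(g,k),\,k\chi(r/s)\}\in X .
\]
Let $S_k$ be the set of those $s$ for which $\Tm(g_{k,s})>\tau$ and
\[
v_{k,s}(0,t)<a_2t^{-m/2}\qquad\forall t\in(0,\tau].
\]
This set is relatively open, and $v_{k,s}$ is nondecreasing in $s$. Small values of $s$ belong to $S_k$, because then $g_{k,s}=\min(g,k)$ and $a_1<a_2$. On the other hand $g_{k,s_k}(s_k/2)=k$, while \eqref{Kap} would bound this value by $Ck^{1/2}$ if $s_k\in S_k$. Thus $S_k=(0,s^*)$ for some $s^*\le s_k$.

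By continuous dependence, $v:=v_{k,s^*}$ satisfies $v(0,t)\le a_2t^{-m/2}$ as long as it exists and $t\le\tau$. Hence it exists beyond $\tau$, and equality holds at some $t^*\in(0,\tau]$. We claim that $t^*=\tau$.

Consider $v-\Psi_2$ in $B_{r_0}$. By \eqref{side} it is positive at $r_0$. At $t=0$ it has the sign of $k-\ell_2r^{-m}$, so it changes sign once. It has a zero at $(0,t^*)$. If $t^*<\tau$, Lemma \ref{l:Sturm} shows that it has no sign change for $t^*<t\le\tau$. By the strong maximum principle $v(0,\tau)>\Psi_2(0,\tau)$, which is false. Thus $v(0,\tau)=a_2\tau^{-m/2}$.

\step{III} \emph{A continuum of peaking solutions.} Put $\underline b:=\underline w(0,\tau)$, so that $\underline b<a_2\tau^{-m/2}$. Let $b\in(\underline b,a_2\tau^{-m/2})$. By Step II, for every large $k$ there is $s\in S_k$ such that $v_{k,s}(0,\tau)=b$.

These solutions are bounded by $a_2t^{-m/2}$ and satisfy \eqref{Kap} with $t_2=\tau$. Their data equal $g$ outside a ball that shrinks to the origin. Hence a subsequence converges, locally uniformly off the point $(0,0)$, to a function $w_b$. This function is a classical solution for $0<t\le\tau$, and
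\[
w_b(\cdot,0)=g,\qquad w_b\ge\underline w,\qquad w_b(0,\tau)=b .
\]
Extend $w_b$ by $u$ for negative times. The result is a classical solution off $(0,0)$. It tends to $\infty$ at that point, by radial monotonicity and because $g$ is unbounded. So the $w_b$ are distinct peaking solutions with initial value $u_0$.

\step{IV} \emph{Global approximation.} Let $\mathcal A\subset X$ be the set of data whose classical solution is global and tends to zero uniformly. It is open because the zero solution is asymptotically stable, and it contains $\underline w(\tau)$.

As $b\downarrow\underline b$, every limit point of $w_b-\underline w$ on $\bar B\times[\tau/2,\tau]$ is a nonnegative supersolution of the heat equation that vanishes at $(0,\tau)$. Hence $w_b(\tau)\to\underline w(\tau)$ uniformly, and $w_b(\tau)\in\mathcal A$ for $b$ close to $\underline b$. For these $b$, $w_b$ extends classically to all $t>\tau$ and tends to zero.

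By Theorem \ref{t:approx}, $w_b$ is the limit, up to time $\tau$, of classical solutions $u_j$ whose data converge to $u_0$. Moreover $u_j(\tau)\to w_b(\tau)$ uniformly. For large $j$, $u_j(\tau)\in\mathcal A$, so $u_j$ is global. By continuous dependence $u_j\to w_b$ for $t>\tau$ as well.
\end{proof}

\section{Exponents at or above the Joseph--Lundgren exponent}

\begin{proposition}\label{p:below}
Let $p\ge p_{JL}$, let $w$ be a limit solution of \eqref{P} and let $T_0$ be a singular time. There exist $r_0,\tau>0$ such that $w\le U_*$ in $(0,r_0]\times[T_0,T_0+\tau]$.
\end{proposition}

\begin{proof}
By Theorem \ref{t:reg}, $w$ is classical for $t\ne T_0$ near $T_0$. Put $Z(r):=r^mw(r,T_0)$. The function
\[
\Lambda:=mw+rw_r+2(t-T_0)w_t
\]
solves \eqref{lin} with $V=pw^{p-1}$. It is negative at $r=R$ by Hopf's lemma. Hence $z(\Lambda(t))$ stays bounded as $t\uparrow T_0$, and $\Lambda(T_0)=r^{1-m}Z'$ has finitely many sign changes. Thus $Z$ is monotone near $0$. By \eqref{Kap2} and \eqref{lower}, it has a limit $c\in(0,\infty)$ at $0$ (compare \cite{MM09}). By \eqref{Kap2} and interpolation, $rZ'\to0$. For small $r_0$, one of the following three cases holds on $(0,r_0]$.

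(i) $Z\equiv L$. By Lemmas \ref{l:Sturm}(i) and \ref{l:BU}, $w=U_*$ in an annulus for $t<T_0$ close to $T_0$. This contradicts Lemma \ref{l:Sturm}(ii).

(ii) $Z>L$. Then $w(r_0,t)>U_*(r_0)$ on some interval $[T_0,T_0+\tau]$. By Lemma \ref{l:steady}, $U_\alpha<U_*$. The comparison principle gives $w\ge U_\alpha$ in $B_{r_0}\times[T_0,T_0+\tau]$ for every $\alpha$. Thus the whole interval is singular, contrary to Theorem \ref{t:reg}.

(iii) $Z<L$. This is therefore the case that occurs. We claim that, if $r_0$ is small enough, $Z-Z_\alpha$ has at most one zero in $(0,r_0]$ for every $\alpha$. This is clear if $Z$ is nonincreasing, since $Z_\alpha'>0$. Otherwise $c\le Z\le Z(r_0)<L$. There is $\kappa>0$ such that $sZ_1'(s)\ge\kappa$ whenever $Z_1(s)\in[c,Z(r_0)]$. Decrease $r_0$ so that $rZ'<\kappa$. Then $(Z-Z_\alpha)'<0$ at every zero, and the claim follows.

Choose $\tau$ such that $(T_0,T_0+\tau]$ contains no singular time and $w(r_0,t)<U_*(r_0)$ on $[T_0,T_0+\tau]$. For large $\alpha$, $w-U_\alpha$ is negative at $r_0$ throughout this interval. By the claim and Lemma \ref{l:Sturm}, it has at most one sign change in $(0,r_0)$. Given $t\in(T_0,T_0+\tau]$, take in addition $\alpha>w(0,t)$. Then $w(t)-U_\alpha$ is negative at both ends of $[0,r_0]$. Hence $w(t)\le U_\alpha<U_*$ on $(0,r_0]$.
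\end{proof}

Below $U_*$, uniqueness follows from Hardy's inequality, as in \cite{GV}.

\begin{proof}[\textbf{Proof of Theorem \ref{th:3}}]
Let $w_1,w_2$ be limit solutions with the same initial value. Let $T_0$ be the supremum of the times up to which they agree, and suppose that $T_0<T$. Then $w_1(T_0)=w_2(T_0)$. By uniqueness of classical solutions, $T_0$ is a singular time.

Put $d:=w_1-w_2$. By Proposition \ref{p:below}, \eqref{JL} and Hardy's inequality, for $t>T_0$ close to $T_0$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int_Bd^2\le-\int_B|\nabla d|^2+\int_B\Big(\frac{pL^{p-1}}{r^2}+C\Big)d^2\le C\int_Bd^2 .
\]
By \eqref{Kap2} and dominated convergence, $\int_Bd^2\to0$ as $t\downarrow T_0$. Hence $d=0$ beyond $T_0$, a contradiction.

Finally, suppose that a limit solution exists on $[0,T)$. By Theorems \ref{t:reg} and \ref{t:approx}(a) and the comparison principle, $\Tm(\theta u_0)\ge T$ for every $\theta\in(0,1)$. As $\theta\uparrow1$, the solutions with data $\theta u_0$ increase to a limit solution. Interchanging this monotone limit with the one in the truncation $\min(u^p,k)$, we see that it is the minimal solution.
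\end{proof}

\appendix
\section{Self-similar profiles and their localization}

\begin{proof}[\textbf{Proof of Lemma \ref{l:prof}}]
Put $Z:=r^m\psi$ and $b:=N-2-2m>0$, and let a dot denote $r\,d/dr$. Then \eqref{ODE} becomes
\[
\ddot Z+(b+\sigma r^2/2)\dot Z+Z^p-L^{p-1}Z=0 .
\]
Where $L<Z\le2L$, the function $Y:=r^2\dot Z/(Z-L)$ satisfies
\[
\dot Y=(2-b-\sigma r^2/2)Y-r^{-2}Y^2-r^2\,\frac{Z^p-L^{p-1}Z}{Z-L} .
\]
The last quotient lies in $(0,H]$ for some constant $H$. Put $K:=4H$ and fix $r_0\ge\sqrt K$ so large that
\begin{equation}\label{cone}
\sigma Y\dot Y<0\qquad\text{whenever }|Y|=K,\ r\ge r_0 .
\end{equation}
Fix $\eta>0$ such that $2\eta<\min\{L,\ \ell-L,\ m(L-\eta)\}$.

As $a\to\infty$, $a^{-1}\psi(a^{-1/m}r)\to U_1(r)$ in $C^2_{\rm loc}[0,\infty)$. By Lemma \ref{l:steady}, $(Z,\dot Z)$ is arbitrarily close to $(L,0)$ at $r=Ma^{-1/m}$ if first $M$ and then $a$ are large. The energy
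\[
\frac{\dot Z^2}2+\frac{Z^{p+1}}{p+1}-\frac{L^{p-1}Z^2}2
\]
has a strict local minimum at $(L,0)$ and is nonincreasing while $r^2\le2b$. Using continuous dependence on the remaining interval, we find that, for all large $a$, $(Z,\dot Z)$ stays within $\eta$ of $(L,0)$ on $[Ma^{-1/m},r_0]$. Since $\psi'<0$ is equivalent to $\dot Z<mZ$, we have $\psi>0$ and $\psi'<0$ on $(0,r_0]$. Also $\psi''(0)<0$.

The vector $(Z-L,\dot Z)$ never vanishes, and it crosses the axis $Z=L$ clockwise. By Lemma \ref{l:steady}, the number of crossings in $(0,r_0)$ tends to infinity with $a$. So its polar angle at $r_0$, which is continuous in $a$, tends to $-\infty$. Consequently there are intervals $[a',a'']$, with $a'$ arbitrarily large, on which $Z(r_0)>L$ and $|Y(r_0)|\le K$, with $Y(r_0)=K$ at $a'$ and $Y(r_0)=-K$ at $a''$.

As long as $|Y|\le K$ for $r\ge r_0$, the variation of $\log(Z-L)$ is at most $K/(2r_0^2)\le1/2$. Hence $0<Z-L\le2\eta$ and $|\dot Z|\le2\eta<mZ$. If $|Y|\le K$ for all $r\ge r_0$, then $Z$ has a limit in $(L,\ell)$ and $\psi$ has all the required properties.

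For $\sigma=1$ this happens for every $a\in[a',a'']$, by \eqref{cone}. For $\sigma=-1$, \eqref{cone} shows that the values of $a$ for which $Y$ first leaves $[-K,K]$ through $K$, respectively through $-K$, form disjoint relatively open sets. They contain $a'$ and $a''$ respectively. Hence some $a\in[a',a'']$ belongs to neither.
\end{proof}

Let $\varphi$ be a profile given by Lemma \ref{l:prof} with $\sigma=-1$, and let $c:=\lim r^m\varphi\in(L,\ell)$. On $\R^N\times[-1,0)$ put
\[
\Phi:=|t|^{-m/2}\varphi(r/\sqrt{|t|}),\qquad V:=p\Phi^{p-1},\qquad\rho:=(r^2+|t|)^{1/2}.
\]
Then $\rho^m\Phi$ lies between two positive constants, and $V\le C\rho^{-2}$. The operator
\[
\mathcal L:=\Delta-\tfrac12y\cdot\nabla-\tfrac m2+p\varphi^{p-1}
\]
is self-adjoint, bounded above and has compact resolvent on the radial functions in $L^2(e^{-|y|^2/4}dy)$. Fix $\gamma\in(0,m)$ such that $-\nu$ is not an eigenvalue, where $\nu:=(m-\gamma)/2$. Let $e_1,\dots,e_k$ be the orthonormal eigenfunctions with eigenvalues $\mu_i>-\nu$. Choose radial $\zeta_i\in C_c^\infty(\R^N)$ such that $\langle\zeta_i,e_l\rangle=\delta_{il}$. Finally put
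\[
\|v\|:=\sup\frac{|v|}{1+\rho^{-\gamma}},\qquad\|f\|_*:=\sup\frac{|f|}{1+\rho^{-\gamma-2}} .
\]

\begin{lemma}\label{l:inv}
There is a linear map $f\mapsto v=\mathcal Rf$, defined for radial $f$ with $\|f\|_*<\infty$, such that
\[
v_t-\Delta v-Vv=f,\qquad v(-1)=\sum c_i\zeta_i,\qquad\|v\|+\sum|c_i|\le C\|f\|_* .
\]
\end{lemma}

\begin{proof}
Let $\|f\|_*\le1$. In the variables $y=x/\sqrt{|t|}$, $s=-\log|t|$, put $\tilde v:=|t|^{m/2}v$ and $\tilde f:=|t|^{m/2+1}f$. The equation becomes $\tilde v_s=\mathcal L\tilde v+\tilde f$, and $|\tilde f|\le2e^{-\nu s}$. Define
\[
c_i:=-\int_0^\infty e^{-\mu_is}\langle\tilde f(s),e_i\rangle\,ds .
\]
Let $v$ be the solution with the stated initial value that is bounded for $t\le t'$, for every $t'<0$. By the choice of $c_i$, $\langle\tilde v(s),e_i\rangle=O(e^{-\nu s})$. The rest of the spectrum lies below $-\nu$, so $\tilde v(s)=O(e^{-\nu s})$ in the weighted $L^2$ norm. We apply interior estimates for $s\ge1$ and the maximum principle for $s\le1$. For every $K\ge1$ this gives
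\begin{equation}\label{inner}
|v|\le C_K\rho^{-\gamma}\qquad\text{for }r\le K\sqrt{|t|} .
\end{equation}

In the region $r\ge K\sqrt{|t|}$ consider
\[
\bar v:=(1+r^{-\gamma})(2+K^2t/r^2)+1+t .
\]
There $1+r^{-\gamma}\le\bar v\le3(1+r^{-\gamma})$ and $|\Delta\bar v|+V\bar v\le C_0(1+r^{-\gamma})r^{-2}$, with $C_0$ independent of $K$. Taking $K^2=C_0+1$ we obtain
\[
\bar v_t-\Delta\bar v-V\bar v\ge1+r^{-\gamma-2}\ge|f| .
\]
By \eqref{inner} and the maximum principle, $|v|\le C\bar v$ in this region.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{p:loc}}]
The assertion is invariant under the scaling $u\mapsto\lambda^mu(\lambda x,\lambda^2t)$, so we may take $R$ as large as we wish. We work in $Q_R:=B_R\times(-1,0)$. Constants are independent of $R$.

Given a function $\xi$, let $\mathcal H\xi$ be the solution of the heat equation in $Q_R$ that equals $-(1-\chi(r/R))\xi$ on the parabolic boundary. Put $A:=\sup_{r\ge R/2}|\xi|$. Then $|\mathcal H\xi|\le A$. For $x_0\in B_{R/4}$, comparison with $16AR^{-2}(|x-x_0|^2+2N(t+1))$ gives $|\mathcal H\xi(x_0,t)|\le CAR^{-2}$. Therefore
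\begin{equation}\label{H}
\|\mathbf 1_{Q_R}\,\rho^{-2}\,\mathcal H\xi\|_*\le CAR^{-2} .
\end{equation}

For continuous radial $v$ with $\|v\|\le R^{-m-1}$ put
\[
h:=\mathcal H(\Phi+v),\qquad\mathcal N(v):=\mathbf 1_{Q_R}\big[(\Phi+v+h)_+^p-\Phi^p-Vv\big].
\]
In $Q_R$ we have $\rho\le2R$ and
\[
|v|+|h|\le CR^{-m}(1+\rho^{-\gamma})\le C(\rho/R)^{m-\gamma}\Phi .
\]
Hence, with $\kappa:=\min\{1,(m-\gamma)\min(1,p-1)\}$,
\[
|p(\Phi+v+h)_+^{p-1}-V|\le C\rho^{-2}(\rho/R)^\kappa .
\]
Since $\rho^{\kappa-2}(1+\rho^{-\gamma})\le C(1+\rho^{-\gamma-2})$, this and \eqref{H} yield
\[
\|\mathcal N(0)\|_*\le CR^{-m-2},\qquad\|\mathcal N(v_1)-\mathcal N(v_2)\|_*\le CR^{-\kappa}\|v_1-v_2\| .
\]
By Lemma \ref{l:inv}, for large $R$ the map $\mathcal R\mathcal N$ is a contraction of the ball $\|v\|\le R^{-m-1}$. Let $v$ be its fixed point and put $u:=\Phi+v+h$. Then $u_t=\Delta u+u_+^p$ in $Q_R$, $u=0$ on $\partial B_R$, and
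\[
u(-1)=\chi(r/R)\Big(\varphi+\sum c_i\zeta_i\Big),\qquad|c_i|\le CR^{-m-1} .
\]
On the supports of the $\zeta_i$, $\varphi'/r$ is bounded above by a negative constant. Hence $u_0:=u(-1)$ belongs to $X\cap C_c^\infty(B_R)$ for large $R$. Up to a shift of time, $u$ is the classical solution of \eqref{P} with this datum.

The function $u$ is bounded away from the origin, so it extends continuously to $t=0$ for $r>0$. Its final value satisfies $g(r)=cr^{-m}+O(r^{-\gamma})$ as $r\to0$. In particular $u$ blows up at $t=0$. Finally, for large $R$ we have $\Phi+v\ge0$ in $Q_R$, and thus $h\le0$. It follows that $r^mg\le c+2/R<\ell$.
\end{proof}

\end{document}
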